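\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\Var{{\mathrm{Var}}}
\def\Pprod{\P_{\mathrm{pr}}}

\title{Mean field approximations via a triangular coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ have density proportional to $e^f$ on $\R^n$, with $f$ strongly concave. Lacker, Mukherjee, and Yeung proved that the mean field equations for $P$ have a unique solution, that this solution is the unique mean field optimizer, and that the approximation error is controlled by the mixed second derivatives of $f$. We give a short proof of their theorem under its original hypotheses. Uniqueness, optimality, and the error bound are all read off from one inequality, obtained by coupling the coordinates one at a time and integrating by parts on the line. We do not invoke displacement convexity, Wasserstein calculus, or the log-Sobolev inequality. The same inequality improves both constants in the error bound by a factor of two, which is best possible.
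\end{abstract}

\maketitle

\section{Introduction}

For a probability measure $P(dx)=Z^{-1}e^{f(x)}dx$ on $\R^n$, the Gibbs variational principle expresses $\log Z$ as the maximum of
\[
G(Q):=\int_{\R^n} f\,dQ-H(Q)
\]
over all probability measures $Q$. Here $H(Q)=\int Q\log Q\,dx$ if $Q$ has a density (also written $Q$) with $Q\log Q\in L^1(dx)$, and $H(Q)=\infty$ otherwise. The \emph{mean field approximation} admits only product measures as competitors. Writing $\Pprod(\R^n)$ for the set of these, its error is
\[
R_f:=\log Z-\sup_{Q\in\Pprod(\R^n)}G(Q).
\]
Estimates of this error are basic to the theory of nonlinear large deviations \cite{CD} and to variational inference.

For strongly concave $f$, Lacker, Mukherjee, and Yeung \cite{LMY} characterized the optimizer by a fixed point equation and bounded $R_f$. Their proof has three separate main steps. Uniqueness of the optimizer comes from McCann's displacement convexity \cite{McCann}. Optimality of fixed points comes from a formula for the derivative of $G$ along Wasserstein geodesics \cite[Theorem 5.30]{Villani}. The error bound comes from the Bakry--\'Emery log-Sobolev inequality \cite{BE}, followed by a Poincar\'e inequality.

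Later work has revisited the first two steps under stronger assumptions on the growth of $f$. Arnese and Lacker \cite[Proposition 4.4]{AL} show that fixed points are optimal when $f$ and $\nabla f$ grow polynomially, in the framework of subdifferential calculus on Wasserstein space. Lavenant and Zanella \cite{LZ} analyze coordinate ascent without that calculus, relying instead on displacement convexity and on blockwise Lipschitz gradients. Lacker \cite{Lacker} obtains the optimizer as the long-time limit of a McKean--Vlasov diffusion when $\nabla^2f$ is bounded. In \cite{JCP,SWZCP} the problem, or a structured variant of it, is recast as a convex one over monotone maps. We know of no proof of the complete theorem, under its original hypotheses, other than that of \cite{LMY}.

This note replaces all three steps by one elementary inequality. Beyond calculus and basic measure theory, the only fact we quote is the weak compactness of the sublevel sets of relative entropy.

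\subsection{Main results}

A function $f$ is \emph{$\kappa$-concave} if $f+\frac\kappa2|\cdot|^2$ is concave, and a density is \emph{$\kappa$-log-concave} if its logarithm is $\kappa$-concave. Under $\E_Q$, the vector $X=(X_1,\dots,X_n)$ has law $Q$. The following is \cite[Theorem 1.1]{LMY}.

\begin{theorem}\label{th:main}
Let $\kappa>0$, and let $f:\R^n\to\R$ be $C^2$ and $\kappa$-concave. Suppose that $|f(x)|\le c_1e^{c_2|x|^2}$ for all $x$, where $c_1\ge0$ and $0\le c_2<\kappa/2$. Then:
\begin{enumerate}[(1)]
\item Exactly one $Q^*=Q_1^*\times\cdots\times Q_n^*\in\Pprod(\R^n)$ has an a.e.\ strictly positive density and satisfies $f\in L^1(Q^*)$ and
\begin{equation}\label{eq:fp}
Q_i^*(dx_i)=Z_i^{-1}\exp\big(\E_{Q^*}[f(X)\,|\,X_i=x_i]\big)\,dx_i,\qquad Z_i>0,\quad i=1,\dots,n.
\end{equation}
\item The measure $Q^*$ is $\kappa$-log-concave.
\item The measure $Q^*$ is the only maximizer of $G$ over $\Pprod(\R^n)$.
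\item The error satisfies
\begin{equation}\label{eq:bound}
0\le R_f\le\frac1{2\kappa}\sum_{i=1}^n\E_{Q^*}\Var_{Q^*}(\partial_if(X)\,|\,X_i)\le\frac1{\kappa^2}\sum_{i<j}\E_{Q^*}|\partial_{ij}f(X)|^2.
\end{equation}
\end{enumerate}
\end{theorem}

A few extra lines give the following refinement, which we have not found in the literature.

\begin{proposition}\label{pr:sharp}
In the setting of Theorem \ref{th:main},
\begin{equation}\label{eq:sharp}
R_f\le\frac1{4\kappa}\sum_{i=1}^n\E_{Q^*}\Var_{Q^*}(\partial_if(X)\,|\,X_i)\le\frac1{2\kappa^2}\sum_{i<j}\E_{Q^*}|\partial_{ij}f(X)|^2.
\end{equation}
Neither upper bound on $R_f$ holds with a smaller numerical constant.
\end{proposition}

\subsection{Overview and proof ideas}

Let $Q$ solve the fixed point equation, let $X\sim Q$, and put
\[
\xi_i=\partial_if(X)-\E[\partial_if(X)\,|\,X_i].
\]
Given another density $R$, build $Y\sim R$ from $X$ one coordinate at a time by matching quantiles. This is the triangular coupling of Knothe and Rosenblatt \cite{Knothe,Rosenblatt}. We show that
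\begin{equation}\label{eq:key}
G(R)-G(Q)\le\sum_{i=1}^n\E\Big[\xi_i\,(Y_i-X_i)-\frac\kappa2(Y_i-X_i)^2\Big],
\end{equation}
and we use this twice. If $R$ is a product measure, then $Y_i$ is a function of $X_i$ and the linear term has mean zero. This gives uniqueness and optimality at once. If $R=P$, then the left side is the approximation error, and completing the square gives the error bound.

The ingredients of \eqref{eq:key} are classical. It is an ``above the tangent'' inequality of the kind behind the HWI inequality of Otto and Villani \cite{OV}, and its case $R=P$ contains the instance of the log-Sobolev inequality that \cite{LMY} quotes. The method of proof, $\log t\le t-1$ followed by integration by parts, is that of Talagrand \cite{Talagrand} and Cordero-Erausquin \cite{CE}. Klartag \cite[Sections 2--3]{Klartag} carries it out with the Knothe map on the cube. Our contribution is the observation that this one computation, based at a fixed point, does the work of all three steps, and that its triangular form yields the optimal constants. The routine Lemmas \ref{le:gibbs}--\ref{le:exist}, the treatment of boundary terms, and the final use of a Poincar\'e inequality follow \cite{LMY} in substance, and all are proved below.

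\subsection{Outline of the paper}

Section \ref{se:proof} proves Theorem \ref{th:main}, and Section \ref{se:sharp} proves Proposition \ref{pr:sharp}.

\section{Proof of the main theorem}\label{se:proof}

Throughout, $f$ is as in Theorem \ref{th:main}, and $C$ is a finite constant that may change from line to line. By $\kappa$-concavity,
\begin{equation}\label{eq:tangent}
f(y)-f(x)\le\nabla f(x)\cdot(y-x)-\frac\kappa2|y-x|^2.
\end{equation}
Fix $c_3\in(c_2,\kappa/2)$. We have the two bounds
\begin{equation}\label{eq:growth}
f(x)\le C-c|x|^2\quad\text{for each }c<\kappa/2,\qquad\qquad |f(x)|+|\nabla f(x)|\le Ce^{c_3|x|^2},
\end{equation}
where the first constant depends on $c$. The first bound is \eqref{eq:tangent} based at the origin. The second follows from the growth assumption, since $f(x+e_i)-f(x)\le\partial_if(x)\le f(x)-f(x-e_i)$.

Call a probability density $R$ on $\R^n$ \emph{regular} if it is continuous, strictly positive, and $O(e^{-c|x|^2})$ for each $c<\kappa/2$. Thus $P$ is regular. A regular density has finite moments of all orders, and it has finite entropy because $R|\log R|\le C\sqrt R$. By \eqref{eq:growth}, it also satisfies $f,|\nabla f|\in L^p(R)$ for any $p>1$ with $pc_3<\kappa/2$.

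For $Q\in\Pprod(\R^n)$, let $Q_{-i}=\prod_{j\ne i}Q_j$, and define
\[
u_i(s):=\int f(s,x_{-i})\,Q_{-i}(dx_{-i})\in[-\infty,\infty),\qquad Z_i:=\int_\R e^{u_i(s)}\,ds,
\]
where $s$ occupies the $i$th slot of $f$. By \eqref{eq:growth},
\begin{equation}\label{eq:u}
u_i(s)\le C-cs^2\quad\text{for each }c<\kappa/2,
\end{equation}
so $Z_i<\infty$. Call $Q$ a \emph{fixed point} if $Z_i>0$ and $Q_i=e^{u_i}/Z_i$ for every $i$. Since $u_i(X_i)$ is a version of $\E_Q[f(X)\,|\,X_i]$, any measure with the properties in Theorem \ref{th:main}(1) is a fixed point. Lemma \ref{le:regular} gives the converse.

\subsection{Fixed points}

We start with the Gibbs variational principle. Write $H(Q\,|\,Q')\in[0,\infty]$ for the relative entropy, which vanishes only when $Q=Q'$.

\begin{lemma}\label{le:gibbs}
Let $h:\R^d\to[-\infty,\infty)$ be measurable, with $h(x)\le C-c|x|^2$ for some $c>0$ and $Z_h:=\int e^h\,dx>0$. Put $P_h=e^h/Z_h$. Then every probability measure $Q$ on $\R^d$ satisfies
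\[
\int h\,dQ-H(Q)=\log Z_h-H(Q\,|\,P_h).
\]
In particular, the left side has maximum $\log Z_h$, attained only at $Q=P_h$.
\end{lemma}

\begin{proof}
Neither side is $+\infty$, so we may assume that one side is finite. Then $Q\ll P_h$, and $\log Q=\log(Q/P_h)+h-\log Z_h$ holds $Q$-a.e. It suffices to check that $h\in L^1(Q)$. This is clear if the left side is finite. If the right side is finite, the inequality $st\le s\log s+e^t$ with $s=Q/P_h$ and $t=-h/2$ gives
\[
-\frac12\int h\,dQ\le H(Q\,|\,P_h)+Z_h^{-1}\int e^{h/2}\,dx<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:regular}
Every fixed point $Q$ is regular and $\kappa$-log-concave. Moreover, each $u_i$ is $C^1$, and $u_i'(X_i)=\E_Q[\partial_if(X)\,|\,X_i]$.
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $Q_j(s)=O(e^{-cs^2})$ for each $c<\kappa/2$, so $e^{c_3|x_{-i}|^2}$ is $Q_{-i}$-integrable. By \eqref{eq:growth} and dominated convergence, $u_i$ is finite and $C^1$, and it may be differentiated under the integral sign. It is $\kappa$-concave, being an average of $\kappa$-concave functions. The claims follow, since $\log Q(x)=\sum_i(u_i(x_i)-\log Z_i)$.
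\end{proof}

\begin{lemma}\label{le:exist}
The functional $G$ has a maximizer in $\Pprod(\R^n)$, and every maximizer is a fixed point.
\end{lemma}

\begin{proof}
By Lemma \ref{le:gibbs}, $G=\log Z-H(\cdot\,|\,P)$. The sets $\{Q:H(Q\,|\,P)\le a\}$, $a<\infty$, are weakly compact \cite[Lemma 1.4.3]{DE}. The set $\Pprod(\R^n)$ is weakly closed, and $G$ is finite at the uniform measure on $[0,1]^n$. Hence a maximizer exists.

Let $Q$ be any maximizer. As $G(Q)$ is finite, both $f(X)$ and $\sum_j\log Q_j(X_j)$ are $Q$-integrable. By Fubini's theorem, each $H(Q_j)$ is finite and $u_i>-\infty$ holds $Q_i$-a.e., so $Z_i>0$. Replacing the factor $Q_i$ by a probability measure $\nu$ changes the value of $G$ to
\[
\int u_i\,d\nu-H(\nu)-\sum_{j\ne i}H(Q_j).
\]
This is maximal at $\nu=Q_i$, so Lemma \ref{le:gibbs} with $h=u_i$ gives $Q_i=e^{u_i}/Z_i$.
\end{proof}

\subsection{The coupling inequality}

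\begin{proposition}\label{pr:key}
Let $Q$ be a fixed point, let $X\sim Q$, and put $\xi_i=\partial_if(X)-u_i'(X_i)$. For every regular density $R$ there is a random vector $Y\sim R$ for which \eqref{eq:key} holds, with all terms integrable. Each $Y_i$ is a function of $(X_1,\dots,X_i)$, and it is a function of $X_i$ alone if $R$ is a product measure.
\end{proposition}

\begin{proof}
Let $r_i(\cdot\,|\,y_{<i})$ be the conditional density under $R$ of the $i$th coordinate given the earlier ones. It is positive and continuous, because the marginal densities of $R$ are so by dominated convergence. Define $Y_1,\dots,Y_n$ recursively by
\begin{equation}\label{eq:knothe}
\int_{-\infty}^{Y_i}r_i(t\,|\,Y_{<i})\,dt=\int_{-\infty}^{X_i}Q_i(s)\,ds.
\end{equation}
The right side is uniform on $(0,1)$ and independent of $Y_{<i}$. Hence $Y\sim R$, and $Y_i$ depends on $X$ as claimed.

The variable $\partial_if(X)$ and its conditional expectation $u_i'(X_i)$ lie in $L^p$ for some $p>1$, and $Y_i-X_i$ has all moments. By H\"older's inequality, their products with $Y_i-X_i$ are integrable.

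Put $D_i=Q_i(X_i)/r_i(Y_i\,|\,Y_{<i})$. We claim that
\begin{equation}\label{eq:ibp}
\E[D_i-1]=-\E\big[u_i'(X_i)(Y_i-X_i)\big].
\end{equation}
Condition on $X_1,\dots,X_{i-1}$. By \eqref{eq:knothe}, we then have $Y_i=T(X_i)$ and $D_i=T'(X_i)$ for an increasing $C^1$ function $T$ on $\R$. Let $w(s)=(T(s)-s)Q_i(s)$. Since $Q_i'=u_i'Q_i$,
\[
T'Q_i=w'+Q_i-u_i'w.
\]
For almost every value of $(X_1,\dots,X_{i-1})$, both $w$ and $u_i'w$ are Lebesgue integrable. In particular, $w$ tends to zero along some sequences $a_k\downarrow-\infty$ and $b_k\uparrow\infty$. Integrate over $[a_k,b_k]$ and let $k\to\infty$, using monotone convergence on the left. This gives $\int T'Q_i=1-\int u_i'w$, and \eqref{eq:ibp} follows on taking expectations.

Now $Q(X)/R(Y)=\prod_iD_i$ and $\log t\le t-1$, so
\[
H(Q)-H(R)=\E\log\frac{Q(X)}{R(Y)}\le\sum_{i=1}^n\E[D_i-1]=-\sum_{i=1}^n\E\big[u_i'(X_i)(Y_i-X_i)\big].
\]
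Adding the expectation of \eqref{eq:tangent} at $(x,y)=(X,Y)$ gives \eqref{eq:key}.
\end{proof}

\subsection{A variance bound}

The last inequality of \eqref{eq:bound} requires the Poincar\'e inequality of Brascamp and Lieb \cite{BL}, but only for product measures, where it has a short proof. The proof combines a one-dimensional kernel computation, of the type used in \cite{MO,CCL}, with the Efron--Stein argument \cite{ES}.

\begin{lemma}\label{le:poincare}
Let $\mu$ be a product of $m$ positive, $C^1$, $\kappa$-log-concave probability densities on $\R$. Then $\Var_\mu(g)\le\kappa^{-1}\E_\mu|\nabla g|^2$ for every $C^1$ function $g\in L^1(\mu)$.
\end{lemma}

\begin{proof}
We may assume $g$ is bounded. Otherwise, apply the bounded case to $k\tanh(g/k)$ and use Fatou's lemma in $\Var_\mu(g)=\frac12\iint(g(x)-g(y))^2\,\mu(dx)\mu(dy)$.

First let $m=1$, with $\mu=e^v$ and distribution function $F$. For $s<t$, we have $\kappa(t-s)\le v'(s)-v'(t)$, so Cauchy--Schwarz gives
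\[
(g(t)-g(s))^2\le\frac1\kappa\big(v'(s)-v'(t)\big)\int_s^tg'(z)^2\,dz.
\]
Integrate against $\mu(s)\mu(t)$ over $\{s<t\}$. The left side becomes $\Var_\mu(g)$. The right side becomes $\kappa^{-1}\E_\mu|g'|^2$ by Tonelli's theorem, because $v'\mu=\mu'$ and $\mu(\pm\infty)=0$ imply
\[
\iint_{s<z<t}\big(v'(s)-v'(t)\big)\mu(s)\mu(t)\,ds\,dt=\mu(z)(1-F(z))+F(z)\mu(z)=\mu(z).
\]

For general $m$, let $\E_j$ integrate out the $j$th coordinate. The variables $\E_\mu[g-\E_jg\,|\,X_1,\dots,X_j]$ are martingale differences with sum $g-\E_\mu g$. Hence $\Var_\mu(g)\le\sum_j\E_\mu(g-\E_jg)^2$, and the case $m=1$ bounds the $j$th term by $\kappa^{-1}\E_\mu|\partial_jg|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $Q^*$ be a maximizer of $G$ over $\Pprod(\R^n)$. By Lemmas \ref{le:exist} and \ref{le:regular}, it exists, is a fixed point, and is regular and $\kappa$-log-concave. Let $Q$ be any fixed point, and apply Proposition \ref{pr:key} with $R=Q^*$. Since $Y_i-X_i$ is a function of $X_i$ and $\E[\xi_i\,|\,X_i]=0$, we get
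\[
0\le G(Q^*)-G(Q)\le-\frac\kappa2\E|Y-X|^2.
\]
Thus $Y=X$ a.s., and $Q=Q^*$. So there is only one fixed point, and by Lemma \ref{le:exist} only one maximizer. This proves (1)--(3).

For (4), Lemma \ref{le:gibbs} gives $R_f=G(P)-G(Q^*)\ge0$. Apply Proposition \ref{pr:key} with $Q=Q^*$ and $R=P$. Since $ab-\frac\kappa2b^2\le a^2/2\kappa$,
\[
R_f\le\frac1{2\kappa}\sum_{i=1}^n\E\xi_i^2=\frac1{2\kappa}\sum_{i=1}^n\E_{Q^*}\Var_{Q^*}(\partial_if(X)\,|\,X_i).
\]
Finally, Lemma \ref{le:poincare} with $\mu=Q^*_{-i}$ and $g=\partial_if(x_i,\cdot)$ yields $\E\xi_i^2\le\kappa^{-1}\sum_{j\ne i}\E_{Q^*}|\partial_{ij}f(X)|^2$. Summing over $i$ counts each pair twice and completes the proof of \eqref{eq:bound}. \qed

\section{Proof of Proposition \ref{pr:sharp}}\label{se:sharp}

The second inequality in \eqref{eq:sharp} is the last inequality of \eqref{eq:bound} divided by two. For the first, take $Q=Q^*$ and $R=P$ in Proposition \ref{pr:key}. We may assume that every $\xi_i$ is in $L^2$. Define
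\[
\xi_i^-=\E[\xi_i\,|\,X_1,\dots,X_i],\qquad\xi_i^+=\E[\xi_i\,|\,X_i,\dots,X_n].
\]
Since $Y_i-X_i$ is a function of $(X_1,\dots,X_i)$, we may replace $\xi_i$ by $\xi_i^-$ in \eqref{eq:key} before completing the square. Doing the same with the coordinates in reverse order, we obtain
\[
R_f\le\frac1{2\kappa}\sum_{i=1}^n\E(\xi_i^-)^2\qquad\text{and}\qquad R_f\le\frac1{2\kappa}\sum_{i=1}^n\E(\xi_i^+)^2.
\]
Given $X_i$, the variables $\xi_i^-$ and $\xi_i^+$ are independent and centered, so $\E[\xi_i^-\xi_i^+]=0$. Also $\E[\xi_i\xi_i^\pm]=\E(\xi_i^\pm)^2$. Therefore
\[
0\le\E(\xi_i-\xi_i^--\xi_i^+)^2=\E\xi_i^2-\E(\xi_i^-)^2-\E(\xi_i^+)^2.
\]
Averaging the two bounds on $R_f$ proves \eqref{eq:sharp}.

To see that the constants are optimal, let $n=2$ and $f(x)=-\frac12(x_1^2+x_2^2)-\varepsilon x_1x_2$, with $0<\varepsilon<1$ and $\kappa=1-\varepsilon$. The standard Gaussian is a fixed point, so it is $Q^*$. We have $G(Q^*)=\log2\pi$ and $Z=2\pi/\sqrt{1-\varepsilon^2}$, and the three members of \eqref{eq:sharp} equal
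\[
-\frac12\log(1-\varepsilon^2),\qquad\frac{\varepsilon^2}{2(1-\varepsilon)},\qquad\frac{\varepsilon^2}{2(1-\varepsilon)^2}.
\]
Each is asymptotic to $\varepsilon^2/2$ as $\varepsilon\to0$. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Arnese and D. Lacker, \emph{Convergence of coordinate ascent variational inference for log-concave measures via optimal transport}, arXiv:2404.08792.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CCL} E. A. Carlen, D. Cordero-Erausquin, and E. H. Lieb, \emph{Asymmetric covariance estimates of Brascamp--Lieb type and related inequalities for log-concave measures}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 1--12.

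\bibitem{CD} S. Chatterjee and A. Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016), 396--450.

\bibitem{CE} D. Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. \textbf{161} (2002), 257--269.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{JCP} Y. Jiang, S. Chewi, and A.-A. Pooladian, \emph{Algorithms for mean-field variational inference via polyhedral optimization in the Wasserstein space}, arXiv:2312.02849.

\bibitem{Klartag} B. Klartag, \emph{Concentration of measures supported on the cube}, Israel J. Math. \textbf{203} (2014), 59--80; arXiv:1208.1125.

\bibitem{Knothe} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

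\bibitem{Lacker} D. Lacker, \emph{Independent projections of diffusions: Gradient flows for variational inference and optimal mean field approximations}, arXiv:2309.13332.

\bibitem{LMY} D. Lacker, S. Mukherjee, and L. C. Yeung, \emph{Mean field approximations via log-concavity}, Int. Math. Res. Not. IMRN (2024); arXiv:2206.01260.

\bibitem{LZ} H. Lavenant and G. Zanella, \emph{Convergence rate of random scan coordinate ascent variational inference under log-concavity}, arXiv:2406.07292.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{MO} G. Menz and F. Otto, \emph{Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential}, Ann. Probab. \textbf{41} (2013), 2182--2224.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000), 361--400.

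\bibitem{Rosenblatt} M. Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

\bibitem{SWZCP} S. Sheng, B. Wu, B. Zhu, S. Chewi, and A.-A. Pooladian, \emph{Theory and computation for structured variational inference}, arXiv:2511.09897.

\bibitem{Talagrand} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{Villani} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
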